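# Characteristic Logics for Trace Distances: A Classification of Branching Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** On systems with labels from a metric space, some trace distances are characterized by a real-valued modal logic, while others provably are not. We determine where the boundary lies. The branching type ranges over all affine monads on metric spaces that have finitary operations and preserve the distances of deterministic outcomes. Traces are compared in the $\ell_p$ metric, for $1\le p\le\infty$. We show that characteristic logics with monotone unary modalities exist over all label spaces if and only if the branching type embeds into one specific monad. This monad is Łukasiewicz fuzzy nondeterminism for $p=1$, plain nondeterminism for $1<p<\infty$, and Gödel fuzzy nondeterminism for $p=\infty$. For $p=1$, monotonicity need not be assumed. In every other case, there is a finite label space over which all such logics miss trace distance by a fixed positive amount. In particular, this happens for games, Markov decision processes and product fuzzy systems.

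## 1 Introduction

When the labels of a transition system are measurements, such as delays, positions or prices, it is more informative to ask how far apart the traces of two states are than whether they coincide. The resulting *trace distances* form the linear-time end of the spectrum of behavioural metrics [6, 8]. A trace distance depends on two independent choices. One is the metric on individual traces, for instance the sum, the Euclidean norm or the maximum of the pointwise label distances. The other is the *branching type*, which may be nondeterministic, probabilistic, weighted or adversarial, and is modelled by a monad [12].

A real-valued modal logic is *characteristic* for a distance if that distance is the supremum of the differences between the truth values of formulae. Formulae then certify that states are far apart. For branching-time distances, such logics exist in great generality [11]. For trace distances, the picture has been fragmentary. Forster et al. [9] construct characteristic logics for nondeterministic and for Gödel fuzzy systems under the supremum metric. They also prove that probabilistic systems under the Manhattan metric admit no such logic with unary modalities. Their general expressivity criterion is only sufficient, so the underlying question remains: *which branching types have a characteristic logic for trace distance?*

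We answer this question for unary modalities, the setting of [9], and all $\ell_p$ metrics on traces. For each metric there is a largest admissible branching type, and the admissible types are exactly its submonads (Theorem 3.1).

| Metric on traces | Largest admissible branching type | Logics covered |
|---|---|---|
| Manhattan, $p=1$ | Łukasiewicz fuzzy sets (max-plus weights) | arbitrary |
| $1<p<\infty$, e.g. Euclidean | nonempty finite sets | monotone |
| supremum, $p=\infty$ | Gödel fuzzy sets (max-min weights) | monotone |

Thus the failure of logical characterization is not peculiar to probability. It occurs unless branching is a weighted maximum whose weights match the metric on traces. In particular, the fuzzy systems of [9] are the most general ones possible for the supremum metric.

The substance of the result is necessity. We assume no order, weights or notion of choice on the monad, and no algebraic relationship between monad and logic. All of this structure is recovered in three steps. First, we extract from the logics an algebra on the unit interval that determines the monad (Section 4). Second, a geometric argument shows that the operations of this algebra are weighted maxima (Section 5). Third, the metric on traces determines the weights (Section 6). Section 7 applies the classification and shows that it does not extend to modalities of unbounded arity.

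Full proofs are given in the appendix.

**Related Work.** The closest work is [9], whose notions of logic and trace distance we use. Its impossibility proof compares a choice made before an action with the same choice made after it, and concludes that modalities are affine. Section 4 extends this idea to arbitrary monads. The result of [9] concerns one monad and every non-discrete label space, whereas ours concerns every monad and a suitable finite label space. The logics in our sufficiency proof follow the pattern of those in [9].

Graded semantics [7, 15] provides sufficient conditions for expressivity. For Eilenberg-Moore trace semantics these are essentially always met [10], but that setting does not accommodate metric labels. Galois connections provide further sufficient conditions [2, 3]. Goncharov et al. [11] prove that a functor has a Kantorovich presentation exactly when it preserves isometries, which is the corresponding structure theorem for branching time. The monads that emerge from our analysis are finitary versions of the max-plus and max-min measures of idempotent mathematics [1, 4]. Their operations have axiomatic characterizations in aggregation theory (e.g. [14]). Such characterizations postulate functional equations that we have to derive.

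## 2 Preliminaries

**Metric spaces.** Distances and truth values lie in $\Omega=[0,1]$. We write $\vee,\wedge$ for maximum and minimum, and $\oplus,\ominus$ for truncated addition and subtraction. The category of metric spaces and nonexpansive maps is $\mathbf{Met}$. Powers $\Omega^m$ and function spaces carry the supremum metric. A space is *discrete* if distinct points have distance $1$, and $\underline m$ is the discrete space with $m$ points. The *oscillation* $\operatorname{osc}$ of a tuple or function is the diameter of its set of values. Nonexpansive maps into $\Omega$ extend from any subspace (McShane's theorem).

We fix $p\in[1,\infty]$ and put $k(u,v)=\min(1,\|(u,v)\|_p)$. Then $k(0,v)=k(v,0)=v$, and
$$|k(u,v)-k(u',v')|\le k(|u-u'|,|v-v'|).\tag{2.1}$$
The tensor $X\otimes Y$ is the product set with the metric $k(d(x,x'),d(y,y'))$. For a nonempty space $A$ of labels, $A^n$ denotes the $n$-fold tensor.

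**Branching types.** Let $T$ be a monad on $\mathbf{Met}$ with unit $\eta$. We call the elements $t\in T\underline m$ *terms*, and write $t(x_1,\dots,x_m)\in TX$ for the image of $t$ under $T(i\mapsto x_i)$. The same notation denotes the evaluation of $t$ in a $T$-algebra.

**Definition 2.1.** The monad $T$ is a *branching type* if

- (B1) every element of $TX$ has the form $t(x_1,\dots,x_m)$;
- (B2) $d(Tf,Tg)\le d(f,g)$ for all nonexpansive $f,g\colon X\to Y$;
- (B3) $\eta$ is isometric;
- (B4) $T$ is affine, that is, $T1\cong 1$.

It *embeds* into a monad $S$ if there is a monad morphism $T\to S$ with isometric components.

Conditions (B1) and (B2) hold for every monad presented by a quantitative equational theory with finitary nonexpansive operations [13]. Condition (B3) says that deterministic outcomes keep their distances. Condition (B4) excludes deadlock, which we discuss in Remark 7.3.

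**Example 2.2.** A *clone* $C$ is a set of nonexpansive maps $t\colon\Omega^m\to\Omega$ with $t(u,\dots,u)=u$ that contains the projections and is closed under composition. Let $T_CX$ consist of the functionals
$$f\mapsto t(f(x_1),\dots,f(x_m))\qquad(t\in C,\ x_i\in X)$$
on nonexpansive maps $f\colon X\to\Omega$, with the supremum metric. This is a branching type, whose multiplication composes operations.

1. The clone generated by $\vee$ gives the monad $\mathcal P^+$ of nonempty finite sets, with the Hausdorff metric.
2. Convex combinations give finite distributions, with the Kantorovich metric. Adding $\vee$ gives the branching of Markov decision processes (cf. [16]).
3. The clone generated by $\vee$ and $\wedge$ gives the branching of two-player games.
4. The operations $\bigvee_i r_i\odot x_i$ with $\bigvee_i r_i=1$ give normalized fuzzy sets. We write $\mathcal F_G$ for the Gödel case $r\odot x=r\wedge x$, $\mathcal F_L$ for the Łukasiewicz case $r\odot x=x\ominus(1-r)$, and $\mathcal F_\Pi$ for the product case $r\odot x=rx$.

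**Trace distance.** A *system* is a discrete space $X$ of states with a map $\gamma\colon X\to T(A\otimes X)$. Write $a\cdot z$ for the image of $z\in T(A^n)$ under $T(w\mapsto aw)$. Let $\mathrm{tr}_0(x)$ be the unit applied to the empty word. For $\gamma(x)=t((a_1,x_1),\dots,(a_m,x_m))$, put
$$\mathrm{tr}_{n+1}(x)=t(a_1\cdot\mathrm{tr}_n(x_1),\dots,a_m\cdot\mathrm{tr}_n(x_m))\in T(A^{n+1}).$$
This is well defined, since it applies to $\gamma(x)$ the Kleisli extension of $(a,y)\mapsto a\cdot\mathrm{tr}_n(y)$, a map that is nonexpansive by (B2). *Trace distance* is
$$d^{\mathrm{tr}}(x,y)=\sup_n d(\mathrm{tr}_n(x),\mathrm{tr}_n(y)).$$

**Quantitative modal logic.** As in [9], a *logic* $\mathcal L$ consists of arbitrary sets of truth constants in $\Omega$, nonexpansive propositional operators $\Omega^n\to\Omega$, and nonexpansive modalities $L\colon T(A\otimes\Omega)\to\Omega$. Formulae are built freely from these. Constants and propositional operators are evaluated pointwise, and for $\gamma(x)$ as above,
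$$(L\phi)(x)=L\big(t((a_1,\phi(x_1)),\dots,(a_m,\phi(x_m)))\big).$$
Throughout, formulae are required to have *uniform depth*: all truth constants occur under the same number of modalities. *Logical distance* is $d^{\mathcal L}(x,y)=\sup_\phi|\phi(x)-\phi(y)|$.

**Definition 2.3.** The logic $\mathcal L$ is

- *characteristic* if $d^{\mathcal L}=d^{\mathrm{tr}}$ in all systems;
- *$\epsilon$-characteristic* if $|d^{\mathcal L}-d^{\mathrm{tr}}|\le\epsilon$ in all finite systems;
- *monotone* if $L(t((a_1,u_1),\dots,(a_m,u_m)))$ is always monotone in the $u_i$.

Monotonicity does not restrict the propositional operators.

## 3 The Classification

Put $\mathcal F^{(1)}=\mathcal F_L$, $\mathcal F^{(p)}=\mathcal P^+$ for $1<p<\infty$, and $\mathcal F^{(\infty)}=\mathcal F_G$.

**Theorem 3.1 (Classification).** *For a branching type $T$, the following are equivalent.*

1. *Over every label space there is a characteristic monotone logic.*
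2. *Over every finite label space there is, for every $\epsilon>0$, an $\epsilon$-characteristic monotone logic.*
3. *$T$ embeds into $\mathcal F^{(p)}$.*

*For $p=1$, the equivalence also holds with the word "monotone" omitted.*

The implication from 1 to 2 is trivial. For the implication from 3 to 1, put $H=\{1\}$ if $p<\infty$, and $H=\Omega$ if $p=\infty$. For $a\in A$ and $h\in H$, define $g_a^h\colon A\otimes\Omega\to\Omega$ by
$$g_a^h(b,u)=h\ominus k(d(a,b),h\ominus u).$$

**Proposition 3.2.** *Let $T$ be a submonad of $\mathcal F^{(p)}$. The logic with truth constants $h\in H$, modalities $\Diamond_a^h(z)=z(g_a^h)$ and no propositional operators is monotone and characteristic.*

**Remark 3.3.** This is a graded logic in the sense of [9, 10]. The graded method is therefore complete for the problem of Theorem 3.1: if any logics satisfy condition 2, then graded logics satisfy condition 1.

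The next three sections prove that 2 implies 3.

## 4 From Logics to Algebras

Let $o\colon T\Omega\to\Omega$ be an Eilenberg-Moore algebra. Its *operations* are the maps $\bar u\mapsto o(t(\bar u))$. They form a clone by (B2) and (B4). Each operation takes a value between the least and the greatest of its arguments, as one sees by comparing with the constant tuple at their midpoint. The *dual* algebra $o^*$ is obtained by conjugating with $u\mapsto 1-u$.

**Definition 4.1.** A *two-step test* on $Y_1\otimes Y_2$ is a map
$$(a,b)\mapsto g_a(f(b)),$$
where $f\colon Y_2\to\Omega$ and $g\colon Y_1\otimes\Omega\to\Omega$ are nonexpansive and every $g_a=g(a,-)$ is an endomorphism of $o$.

The algebra $o$ is *adequate* if, for all finite spaces $Y_1,Y_2$ and all $z,z'\in T(Y_1\otimes Y_2)$, some two-step test $\theta$ satisfies
$$|o(T\theta(z))-o(T\theta(z'))|=d(z,z').$$
It is *monotonically adequate* if, in addition, its operations are monotone and the $g_a$ can always be chosen monotone.

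Both properties pass to the dual algebra.

**Proposition 4.2.** *If there are $\epsilon$-characteristic logics for all finite label spaces and all $\epsilon>0$, then $T$ has an adequate algebra. If these logics are monotone, it has a monotonically adequate one.*

*Proof sketch.* Some modality must pass a difference close to $1$ through one transition, so it acts almost isometrically on truth values. Trace distance does not see whether a choice occurs before or after that transition. It follows that this single modality determines how every formula behaves under branching. A limit over growing label spaces yields the algebra. ∎

Given points $(a_1,b_1),\dots,(a_m,b_m)$ of $Y_1\otimes Y_2$, call $x\in\Omega^m$ *feasible* if $|x_i-x_j|\le d((a_i,b_i),(a_j,b_j))$ for all $i,j$.

**Lemma 4.3.** *Let $o$ be adequate, with clone $C$.*

1. *$T$ is isomorphic to $T_C$.*
2. *For $m$-ary $t,t'\in C$ and any $m$ points as above, the maximum of $|t(x)-t'(x)|$ over feasible $x$ is attained at a tuple $x_i=g_{a_i}(f(b_i))$ given by a two-step test.*

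## 5 Maxitivity

A two-step test passes all information about the second label through one real number. Consider two sets of second labels whose cross distances are only half the larger of their diameters. A nonexpansive real function cannot preserve both diameters. This has a strong consequence.

**Lemma 5.1 (Collapse).** *Let $C$ be the clone of an adequate algebra. Let $t,t'\in C$ be $m$-ary, let $x\in\Omega^m$, and partition $\{1,\dots,m\}$ into blocks. Then there is $y\in\Omega^m$ such that*

1. *$|t(y)-t'(y)|\ge|t(x)-t'(x)|$;*
2. *$\operatorname{osc}y\le\operatorname{osc}x$, and $|y_i-y_j|\le|x_i-x_j|$ whenever $i,j$ lie in the same block;*
3. *$y$ is constant on all blocks but at most one.*

**Example 5.2.** The averages $(u+v)/2$ and $(u'+v')/2$ differ by $1$ only if both $u\ne u'$ and $v\ne v'$. The game terms $v\vee(v'\wedge u)$ and $v\vee(v'\wedge u')$ differ by $1$ only if both $u\neq u'$ and $v\ne v'$. So neither kind of operation occurs in an adequate algebra.

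A *weight* of $C$ is a monotone nonexpansive map $\rho\colon\Omega\to\Omega$ with $\rho(0)=0$ such that $(x,y)\mapsto x\vee\rho(y)$ belongs to $C$. Note that $\rho(u)\le u$.

**Theorem 5.3 (Maxitivity).** *Let $o$ be an adequate algebra with monotone operations. After possibly replacing $o$ by $o^*$, every operation has the form*
$$t(x)=x_i\vee\bigvee_{j\ne i}\rho_j(x_j)$$
*for some index $i$ and weights $\rho_j$.*

## 6 Determining the Weights

For the Manhattan metric, the distances of deterministic traces already force monotonicity.

**Lemma 6.1.** *Let $p=1$, and let $o$ be adequate. For one of $o$ and $o^*$, all maps $u\mapsto u\ominus c$ are endomorphisms. The operations of $o$ are monotone.*

**Proposition 6.2.** *Let $o$ be adequate, and monotonically adequate if $p>1$. Suppose that its operations have the form in Theorem 5.3. Then every weight $\rho$ satisfies the following.*

1. *If $p=1$, then $\rho(u)=u\ominus(1-\rho(1))$.*
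2. *If $1<p<\infty$, then $\rho$ is zero or the identity.*
3. *If $p=\infty$, then $\rho(u)=u\wedge\rho(1)$.*

*Proof of Theorem 3.1.* It remains to derive condition 3 from condition 2, without monotonicity if $p=1$. Proposition 4.2 gives an adequate algebra, which is monotonically adequate if $p>1$. For $p=1$ its operations are monotone by Lemma 6.1. By Theorem 5.3 and Proposition 6.2, its clone $C$ is, after possibly dualizing, contained in the clone defining $\mathcal F^{(p)}$. Hence $T\cong T_C$ embeds into $\mathcal F^{(p)}$ by Lemma 4.3. ∎

## 7 Case Studies

Call $T$ *admissible* for $p$ if it satisfies the conditions of Theorem 3.1. An embedding is injective on terms and preserves their composition, so admissibility can often be refuted by inspecting binary terms.

**Example 7.1 (Probability and games).** Each $\mathcal F^{(p)}$ has exactly one commutative binary term, namely $\vee$, and this term is associative. A fair coin is commutative but not associative, and games have two commutative binary terms. So no branching type containing either is admissible for any $p$. This covers Markov chains, Markov decision processes, two-player games and stochastic games.

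**Example 7.2 (Fuzzy systems).** For a binary term $\beta$, put $\beta_1=\beta$ and $\beta_{n+1}(x,y)=\beta(x,\beta_n(x,y))$. Let $\beta(x,y)=x\vee(r\odot y)$ with $0<r<1$. The sequence $(\beta_n)$ is

- constant in $\mathcal F_G$;
- nonconstant but eventually constant in $\mathcal F_L$;
- injective in $\mathcal F_\Pi$.

For the transposes of these terms, and for $\vee$ and the projections, the sequence is constant. So none of the three monads embeds into another, or into $\mathcal P^+$. Gödel fuzzy systems are thus admissible exactly for $p=\infty$, Łukasiewicz fuzzy systems exactly for $p=1$, and product fuzzy systems for no $p$.

**Remark 7.3 (Deadlock).** Suppose that $T$ satisfies only (B1)–(B3). Its idempotent terms form a branching type, to which every logic for $T$ restricts. Theorem 3.1 therefore gives a necessary condition on this affine part. Conversely, the proof of Proposition 3.2 applies unchanged if the normalization $\bigvee_i r_i=1$ is dropped and the empty set is allowed, because $g_a^h(b,0)=0$. So Example 7.2 also holds for unnormalized fuzzy sets.

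The restriction on arity is needed. A $K$-ary modality is a nonexpansive map $T(A\otimes\Omega^K)\to\Omega$, applied to $K$ formulae.

**Proposition 7.4.** *Let $p=1$, and let $C$ be generated by $\operatorname{med}(x,y,\tfrac12)$. Then $T_C$ is not admissible. However, over every finite label space it has a characteristic logic with monotone modalities of unbounded finite arity.*

## 8 Conclusions

For each $\ell_p$ metric on traces, we have identified the branching types whose trace distance has characteristic unary modal logics over all label spaces. They are the submonads of one monad of weighted nondeterminism, whose weights are dictated by the metric. For all other branching types, even arbitrarily close approximation fails over some finite label space.

We have not removed the monotonicity assumption for $p>1$, and we have not treated discounted trace metrics. We also do not classify logics of higher arity, for which Proposition 7.4 shows that the answer is different.

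## A Appendix: Details and Proofs

### A.1 Details for Section 3

**Proof of Proposition 3.2.** The map $g_a^h$ is nonexpansive by (2.1), and monotone in its second argument. So $\Diamond_a^h$ is a monotone modality.

For $p=1$ we have $g_a^1(b,u)=u\ominus d(a,b)$. For $p=\infty$ we have $g_a^h(b,u)=u\wedge(h\ominus d(a,b))$. For the remaining $p$, the operations are maxima, which commute with all monotone maps. In each case, $g_a^h(b,-)$ thus commutes with the operations defining $\mathcal F^{(p)}$. By induction, a formula $\phi$ of depth $n$ satisfies
$$\phi(x)=\mathrm{tr}_n(x)(f_\phi).$$
Here $f_\phi\colon A^n\to\Omega$ is the nonexpansive map that has value $h$ for the constant $h$ and satisfies $f_{\Diamond_a^h\phi}(bw)=g_a^h(b,f_\phi(w))$. Hence $d^{\mathcal L}\le d^{\mathrm{tr}}$.

Let $w=a_1\dots a_n$ and $\phi=\Diamond_{a_1}^h\cdots\Diamond_{a_n}^h h$. Then $f_\phi$ is the cone $c_w^h=h\ominus d(w,-)$. This follows by induction from $h\ominus k(v,h\wedge\delta)=h\ominus k(v,\delta)$.

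It remains to show that these cones witness distances. Let $z,z'\in T(A^n)$, and let $f$ be nonexpansive with $z(f)>z'(f)$. Write $z(f)=\bigvee_i r_i\odot f(w_i)$, choose $w=w_i$ attaining the maximum, and put $h=f(w)$. Then $c_w^h\le f$ and $z(c_w^h)=z(f)$, so
$$z(c_w^h)-z'(c_w^h)\ge z(f)-z'(f).$$
This settles $p=\infty$. For $p<\infty$, we have $c_w^h=c_w^1\ominus(1-h)$, and $z,z'$ commute with truncated subtraction of constants. So $c_w^1$ separates $z,z'$ at least as well as $c_w^h$. ∎

### A.2 Details for Section 4

**Proof of Proposition 4.2.**

*Step 1: Constructing states.* Let $\epsilon=1/N$, and let $A$ contain $\{0,1/N,\dots,1\}$ as a subspace. Adding new states to a system changes neither the traces nor the truth values of the old states. We use the following states:

- $\bullet$, with transition $\eta(0,\bullet)$;
- $a.x$, with transition $\eta(a,x)$;
- $t\langle x_1,\dots,x_m\rangle$, with transition $t(\gamma(x_1),\dots,\gamma(x_m))$.

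We have $\mathrm{tr}_n(t\langle\bar x\rangle)=t(\mathrm{tr}_n(x_1),\dots,\mathrm{tr}_n(x_m))$ for all $n$, using (B4) for $n=0$. Therefore
$$a.t\langle\bar x\rangle\quad\text{and}\quad t\langle a.x_1,\dots,a.x_m\rangle\quad\text{have the same traces.}\tag{A.1}$$

For words $w_1,\dots,w_m\in A^n$, the trace distance of $t\langle w_1.\bullet,\dots,w_m.\bullet\rangle$ and $t'\langle w_1.\bullet,\dots,w_m.\bullet\rangle$ equals $d(t(\bar w),t'(\bar w))$. Indeed, the traces at other depths arise from those at depth $n$ by truncation or padding, and both are nonexpansive.

*Step 2: An approximate algebra.* Let $\mathcal L$ be $\epsilon$-characteristic over $A$. We write $\approx$ for equality up to an absolute constant times $\epsilon$, and put $L_a(u)=L(\eta(a,u))$. Propositional operators are nonexpansive, so a positive logical distance is already the supremum over formulae of the form $L\phi$.

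By (B3), the states $0.0.\bullet$ and $0.1.\bullet$ have trace distance $1$. Hence, for small $\epsilon$, some modality $M$ has $\operatorname{osc}M_0\ge1-2\epsilon$. As $M_0$ is nonexpansive, either $M_0(u)\approx u$ for all $u$, or $M_0(u)\approx1-u$ for all $u$. For monotone logics the first case holds. In the first case, put
$$o_{\mathcal L}=M\circ T(u\mapsto(0,u)),$$
and in the second, let $o_{\mathcal L}$ be one minus this map.

The map $o_{\mathcal L}$ is nonexpansive, and $o_{\mathcal L}(\eta(u))\approx u$. Put $t^{\mathcal L}(\bar u)=o_{\mathcal L}(t(\bar u))$. These maps are nonexpansive by (B2), and monotone if $\mathcal L$ is. Evaluating $M\phi$ at the two states in (A.1), with $a=0$, gives
$$\phi(t\langle\bar x\rangle)\approx t^{\mathcal L}(\phi(x_1),\dots,\phi(x_m))\tag{A.2}$$
for every formula $\phi$, every term $t$ and all states $\bar x$.

*Step 3: Approximate laws.* Choose a formula $\chi$ whose values at $0.\bullet$ and $1.\bullet$ differ by at least $1-2\epsilon$. Its values at consecutive states $(j/N).\bullet$ differ by at most $2\epsilon$. So for every $\bar u\in\Omega^m$ there are states $x_i$ with $\chi(x_i)\approx u_i$.

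The states $t(s_1,\dots,s_n)\langle\bar x\rangle$ and $t\langle s_1\langle\bar x\rangle,\dots,s_n\langle\bar x\rangle\rangle$ have the same transition. Applying (A.2) to $\chi$ thus gives
$$t(s_1,\dots,s_n)^{\mathcal L}(\bar u)\approx t^{\mathcal L}(s_1^{\mathcal L}(\bar u),\dots,s_n^{\mathcal L}(\bar u)).\tag{A.3}$$
For any modality $L$ and label $a$, we use (A.2) for $\chi$, then (A.1), and then (A.2) for $L\chi$:
$$\begin{aligned}L_a(t^{\mathcal L}(\bar u))&\approx(L\chi)(a.t\langle\bar x\rangle)\approx(L\chi)(t\langle a.x_1,\dots,a.x_m\rangle)\\&\approx t^{\mathcal L}(L_a(u_1),\dots,L_a(u_m)).\end{aligned}\tag{A.4}$$

*Step 4: The limit.* Consider pairs $(\mathcal S,N)$, where $\mathcal S$ is a finite set of nonempty finite metric spaces with carriers in $\mathbb N$. Direct these pairs by inclusion and size, and fix an ultrafilter containing all final segments.

For each pair, let $A$ be the disjoint union of $\{0,1/N,\dots,1\}$ and the members of $\mathcal S$, with distinct components at distance $1$. Choose a $1/N$-characteristic logic $\mathcal L$ over $A$. Define $o$ as the pointwise ultralimit of the maps $o_{\mathcal L}$.

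Since all maps involved are nonexpansive, ultralimits commute with composition. So $o$ is nonexpansive and $o\circ\eta=\mathrm{id}$. By (A.3) and (B1), it is an Eilenberg-Moore algebra.

Now let $z,z'\in T(Y_1\otimes Y_2)$, and write them as terms $t,t'$ applied to a common list of points $(a_i,b_i)$. We may assume $d(z,z')>0$. For all sufficiently large indices, $Y_1$ and $Y_2$ are components of $A$, hence retracts of $A$. By Step 1, the states
$$t\langle(a_i.b_i.\bullet)_i\rangle\quad\text{and}\quad t'\langle(a_i.b_i.\bullet)_i\rangle$$
then have trace distance $d(z,z')$. Choose a formula $L\phi$ that separates them by $\approx d(z,z')$. By (A.2), its values there are approximately the values of $t^{\mathcal L}$ and $t'^{\mathcal L}$ at the tuple $(L_{a_i}(\phi(b_i.\bullet)))_i$.

Let $f(b)$ be the ultralimit of $\phi(b.\bullet)$, and $g_a(u)$ that of $L_a(u)$. Then $f$ and $g$ are nonexpansive, and each $g_a$ is an endomorphism by (A.4). The resulting test attains $d(z,z')$. Monotonicity, where assumed, passes to the limits. ∎

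**Proof of Lemma 4.3.** For item 1, send $z\in TX$ to the functional $f\mapsto o(Tf(z))$. The algebra laws make this a monad morphism $T\to T_C$, which is surjective and nonexpansive. It is isometric for finite $X$, by adequacy with $Y_2=1$.

For general $X$, any $z,z'$ come from $TY$ for some finite subspace $Y$. Their distance in $TX$ is at most their distance in $TY$. The latter is witnessed by a nonexpansive map on $Y$, which extends to $X$.

For item 2, every feasible tuple extends to a nonexpansive map on $Y_1\otimes Y_2$. So $|t(x)-t'(x)|$ is at most the distance of the corresponding elements of $T(Y_1\otimes Y_2)$. A two-step test attains this distance and, being nonexpansive, yields a feasible tuple. ∎

### A.3 Details for Section 5

**Proof of Lemma 5.1.** The tuples satisfying conditions 1 and 2 form a nonempty compact set. Choose $y$ in it minimizing the sum of the oscillations on the blocks. Suppose that two blocks have positive oscillation. Let $r$ be the largest oscillation on a block, and put $D=\operatorname{osc}y\ge r$.

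Let $Y_2$ have points $b_1,\dots,b_m$, with $d(b_i,b_j)=|y_i-y_j|$ within a block and $d(b_i,b_j)=r/2$ between blocks. The triangle inequality holds because blocks have diameter at most $r$. We identify points at distance $0$.

By continuity, there is $v\in(0,1]$ with $k(v,r/2)=D$. Let $Y_1$ have one point for each block, at mutual distance $v$, and let $a_i$ be the block of $i$. The points $(a_i,b_i)$ then have distance $|y_i-y_j|$ within blocks and distance $D$ between blocks. In particular, $y$ is feasible.

Lemma 4.3 gives a feasible tuple $y'_i=g_{a_i}(f(b_i))$ with $|t(y')-t'(y')|\ge|t(y)-t'(y)|$. It satisfies conditions 1 and 2, and on no block is its oscillation larger than that of $y$. For distinct blocks $I,J$,
$$\operatorname{osc}_I f+\operatorname{osc}_J f=(\max_I f-\min_J f)+(\max_J f-\min_I f)\le r.$$
The same bound holds for $y'$, since $g_{a_i}$ is the same nonexpansive map throughout a block.

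Choose $I$ with $\operatorname{osc}_Iy=r$ and $J\neq I$ with $\operatorname{osc}_Jy>0$. The sum of the oscillations has then strictly decreased, contradicting the choice of $y$. ∎

**Proof of Theorem 5.3.** Call $e$ *neutral* for a binary operation $\beta$ if $\beta(-,e)$ is the identity. By monotonicity and nonexpansiveness, this is equivalent to $\operatorname{osc}\beta(-,e)=1$.

*Step 1: Every operation $t$ has an index $i$ such that $\beta(u,y)=t(y,\dots,y,u,y,\dots,y)$, with $u$ in place $i$, has a neutral element.*

Compare $t(\bar x)$ with $t(\bar x')$. They differ by $1$ when all $x_j=1$ and all $x'_j=0$. Apply Lemma 5.1 with blocks $\{x_j,x'_j\}$. This gives an index $i$ and fixed values of the other arguments such that varying argument $i$ from some $u$ to some $u'$ changes $t$ by $1$.

Apply the lemma again, with one block $\{u,u'\}$ and one block containing the other arguments. The first block cannot become constant, so the second does. Its value is neutral for $\beta$.

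*Step 2: After possibly dualizing, every operation satisfies $t(x)\ge x_i$ for some fixed $i$.*

Otherwise, some $t$ dominates none of its arguments, and some $t'$ is dominated by none of its arguments. Let $\beta,\beta'$ be their binary operations from Step 1. By monotonicity, $0$ is not neutral for $\beta$, and $1$ is not neutral for $\beta'$.

Compare $\beta(\beta'(u,y'),y)$ with $\beta(\beta'(u',y'),y)$. These can differ by $1$. Lemma 5.1, with blocks $\{u,u'\}$ and $\{y,y'\}$, shows that they can do so with $y=y'$. So the set $E$ of common neutral elements of $\beta$ and $\beta'$ is nonempty. It contains neither $0$ nor $1$.

Put $\beta''(u,y)=\beta(\beta'(u,y),y)$ and $q(u,y,y')=\beta''(\beta''(u,y),y')$. Then $|q(u,y,y')-q(u',y,y')|=1$ exactly when $\{u,u'\}=\{0,1\}$ and $y,y'\in E$. At such a point, neither $\{u,y\}$ nor $\{u',y'\}$ is constant. This contradicts Lemma 5.1.

*Step 3: Suppose $t(u,y_1,\dots,y_m)\ge u$ everywhere. Let $\rho_j(c)$ be the value of $t$ when $y_j=c$ and all other arguments are $0$. Then*
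$$t(0,\bar c)=\bigvee_j\rho_j(c_j).\tag{A.5}$$

The inequality $\ge$ follows from monotonicity. Put $\delta=t(0,\bar c)$, and lower $\bar c$ to a minimal tuple with the same value $\delta$. It suffices to show that this tuple has at most one nonzero entry. Suppose that it has two, and let $c_m$ be its largest entry.

Consider the operations
$$w=t(u,u',\dots,u'),\qquad z=t(w,\bar y)$$
in the variables $u,u',\bar y$. They satisfy $z\ge w\ge u$. At $u=u'=0$ and $\bar y=\bar c$, we have $z-w=\delta$, and this tuple has oscillation $c_m$.

Apply Lemma 5.1 with blocks $\{u,y_1,\dots,y_{m-1}\}$ and $\{u',y_m\}$. We obtain a point at which one block is constant, $z-w\ge\delta$, and $y_j\le u+c_j$ for all $j$. For $j=m$, the last inequality follows from the bound on the total oscillation.

At this point, nonexpansiveness gives
$$\delta\le t(w,\bar y)-w\le t(0,\bar y\ominus w).$$
Moreover $\bar y\ominus w\le\bar c$, since $w\ge u$. By minimality, $\bar y\ominus w=\bar c$. Hence $w=u$, and $y_j=u+c_j$ whenever $c_j>0$.

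The first block is therefore not constant. So $u'=y_m=u+c_m$, which is at least every $y_j$. But then
$$w=t(u,u',\dots,u')\ge t(u,\bar y)=z,$$
contradicting $z-w\ge\delta>0$.

*Step 4: For $t$ as in Step 3, $t(x,\bar y)=x\vee\bigvee_j\rho_j(y_j)$.*

Only $\le$ needs proof, and we may assume $t(x,\bar y)>x$. Put $\beta(u,v)=t(u,v,\dots,v)$, $v_0=\bigvee_jy_j$ and $\delta=\beta(x,v_0)-x>0$. By nonexpansiveness, $\beta(u,v_0)\ge u+\delta$ for all $u\le x$.

Define $\beta^0(u,v)=u$ and $\beta^{n+1}(u,v)=\beta(\beta^n(u,v),v)$. Then $\beta^n(0,v_0)\ge x$ for some $n$. Since $\beta^n(0,0)=0$, continuity gives $v_1$ with $\beta^n(0,v_1)=x$.

The operation $t(\beta^n(u,v),\bar y)$ dominates $u$. Applying (A.5) to it at $(0,v_1,\bar y)$ yields
$$t(x,\bar y)=t(x,0,\dots,0)\vee\bigvee_j\rho_j(y_j)\le x\vee\bigvee_j\rho_j(y_j).$$

Finally, identifying all arguments except $y_j$ shows that $x\vee\rho_j(y_j)$ is an operation. So each $\rho_j$ is a weight. ∎

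### A.4 Details for Section 6

In this subsection, subsets of $\Omega$ carry the subspace metric.

**Proof of Lemma 6.1.** Endomorphisms are closed under composition and uniform limits. For small $v>0$, apply Lemma 4.3 to the two projections and the points $(0,0)$ and $(v,1-v)$, which have distance $1$. After possibly exchanging their names, we obtain endomorphisms $g,g'$ and points $u,u'$ with
$$d(g,g')\le v,\qquad|u-u'|\le1-v,\qquad g(u)=0,\qquad g'(u')=1.$$
These conditions force $|u-u'|=1-v$. They also force $g$ and $g'$ to map the interval between $u$ and $u'$ isometrically onto $[0,1-v]$ and $[v,1]$, respectively.

If $u>u'$ for arbitrarily small $v$, then the corresponding maps $g$ converge uniformly to $x\mapsto1-x$. This reflection is then an endomorphism, and we may precompose with it. So we can assume $u'=u+1-v$ for all small $v$. On $[u,u']$, we then have
$$g(x)=x-u,\qquad g'(x)=x+(v-u).$$
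If $u<v/2$ for all small $v$, pass to $o^*$ and use the conjugate of $g'$. In either case we get, for arbitrarily small $v$, an endomorphism $g$ and a number $u\in[v/2,v]$ such that $g(x)=x-u$ on $[u,u']$, where $u'=u+1-v$.

By nonexpansiveness, $g$ maps $[0,u]$ into itself. For $x\ge u'$, we have $|g(x)-(1-v)|\le v-u\le u$. Hence $g$ maps $\Omega$ into $[0,u']$ and moves every point by at most $2v$.

On $[0,u']$, iterating $g$ subtracts $u$ until the orbit enters $[0,u]$, where it stays. Consequently,
$$|g^{n+1}(x)-(x\ominus nu)|\le3v$$
for all $n$ and $x$. Taking $n=\lfloor c/u\rfloor$ and letting $v\to0$ shows that $x\mapsto x\ominus c$ is an endomorphism.

Monotonicity follows by the argument of Crandall and Tartar [5]. Let $x\le y$ be tuples at distance at most $c$. Then $x$ and $y\ominus c$ also have distance at most $c$, so
$$t(x)\le t(y\ominus c)+c=(t(y)\ominus c)+c=t(y)\vee c.$$
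Dividing the segment from $x$ to $y$ into $n$ equal parts gives $t(x)\le t(y)\vee c/n$ for all $n$. Thus $t$ is monotone, and so is its dual. ∎

**Proof of Proposition 6.2.** An endomorphism $g$ commutes with $x\vee\rho(y)$. Taking $x=0$ gives
$$g(\rho(u))=g(0)\vee\rho(g(u)).\tag{A.6}$$

*The case $p=1$.* By Lemma 6.1, either all maps $u\mapsto u\ominus c$ or all maps $u\mapsto u\oplus c$ are endomorphisms. In the first case, (A.6) at $u=1$ gives $\rho(1-c)=\rho(1)\ominus c$, as claimed.

In the second case, it gives $\rho(1)\oplus c=c\vee\rho(1)$. Taking $c=1-\rho(1)$ shows $\rho(1)\in\{0,1\}$. So $\rho$ is zero or the identity, and again has the claimed form.

From now on, let $p>1$ and $\rho\ne0$. All maps $g_a$ in tests are chosen monotone.

*Step 1: $\rho(u)>0$ for all $u>0$.* Suppose instead that $e=\max\{u\mid\rho(u)=0\}$ is positive. There are $D\in(e,1]$ and $\kappa>0$ such that

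- (i) $\rho(D)-\rho(D-v)\ge\kappa v$ for all sufficiently small $v>0$;
- (ii) $\rho(h)-\rho(D)<h-D$ for all $h\in(D,1]$.

Indeed, if $\rho$ has slope $1$ on some nondegenerate interval, let $D$ be the right endpoint of a maximal such interval. Otherwise, let $D$ be any point where $\rho$ has positive derivative. Such a point exists because $\rho$ is monotone, Lipschitz and nonconstant.

Put $c=D-\rho(D)\ge e>0$. As $p>1$, we have $(k(v,c)-c)/v\to0$ for $v\to0$. Fix $v\in(0,D-e)$ small enough that (i) holds and
$$v<\rho(D)-\kappa v,\qquad k(v,c)<c+\kappa v.$$

Take $Y_1=\{0,v,D-e\}$ and $Y_2=\{0,D\}$. Place the variables $x_1,x_2,x_3$ at the points $(0,0)$, $(0,D)$ and $(D-e,D)$. Compare the operations
$$t'=x_1\vee\rho(x_3),\qquad t=t'\vee\rho(x_2).$$
The tuple $(0,D,e)$ is feasible and gives $t-t'=\rho(D)$.

It is the only feasible tuple with $t-t'\ge\rho(D)$. For such a tuple, $\rho(x_2)-t'(x)\ge\rho(D)$, so $x_2\ge D$ by (i). Since $t'(x)\ge x_1\ge x_2-D$, condition (ii) gives $x_2=D$. Hence $t'(x)=0$, so $x_1=0$ and $x_3\le e$. Feasibility gives $x_3=e$.

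Lemma 4.3 therefore provides a test with
$$g_0(f(0))=0,\qquad g_0(f(D))=D,\qquad g_{D-e}(f(D))=e.$$
Put $u=f(D)$. Monotonicity and nonexpansiveness give $f(0)=u-D$, and $g_0(s)=s\ominus(u-D)$ for $s\le u$. By (A.6), $g_0(\rho(u))=\rho(D)>0$. Thus $\rho(u)-\rho(D)=u-D$, and (ii) yields $u=D$.

Since $g_0(D)=D$ and $g_{D-e}(D)=e$, nonexpansiveness in the label forces $g_v(D)=D-v$. It also gives $g_v(0)\le v$. So (A.6) and (i) imply
$$g_v(\rho(D))=g_v(0)\vee\rho(D-v)\le\rho(D)-\kappa v.$$
On the other hand, nonexpansiveness of $g$ on $Y_1\otimes\Omega$ gives
$$g_v(\rho(D))\ge g_0(D)-k(v,c)>\rho(D)-\kappa v,$$
a contradiction.

*Step 2: A forced tuple.* Now compare
$$t'=x_1\vee\rho(x_3),\qquad t=x_2\vee\rho(x_1)\vee\rho(x_3).$$
By Step 1, $|t-t'|=1$ holds exactly at $(0,1,0)$. Whenever this tuple is feasible, Lemma 4.3 thus provides a test that realizes it.

*The case $1<p<\infty$.* Let $0<s<1$ and $v=(1-s^p)^{1/p}$. Take $Y_1=\{0,v\}$ and $Y_2=\{0,1-s,1\}$, and place $x_1,x_2,x_3$ at $(0,0)$, $(0,1)$ and $(v,1-s)$. The tuple $(0,1,0)$ is feasible.

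In a test realizing it, $g_0(f(0))=0$ and $g_0(f(1))=1$. This forces $f(0)=0$ and $f(1)=1$, and hence $f(1-s)=1-s$. So $g_v(1-s)=0$. For $u>1-s$, we have
$$g_v(u)\ge g_0(1)-k(v,1-u)>0.$$
Thus $g_v$ vanishes exactly on $[0,1-s]$.

By (A.6), $g_v\circ\rho=\rho\circ g_v$. Comparing zero sets and using Step 1, we find that $\rho(u)\le1-s$ if and only if $u\le1-s$. As $s$ was arbitrary, $\rho$ is the identity.

*The case $p=\infty$.* Let $0<c<1$. Take $Y_1=\{0,c,1\}$ and $Y_2=\{0,1\}$, and place $x_1,x_2,x_3$ at $(c,0)$, $(1,1)$ and $(0,1)$. Again $(0,1,0)$ is feasible, so some test satisfies
$$g_c(f(0))=0,\qquad g_1(f(1))=1,\qquad g_0(f(1))=0.$$
The last two equations force $g_c(f(1))=c$. The first two force $|f(1)-f(0)|=1$, because $1-c<1$. By monotonicity of $g_c$, we get $f(0)=0$ and $f(1)=1$.

Thus $g_c(0)=0$ and $g_c(1)=c$, which gives $g_c(u)\le u\wedge c$. Conversely,
$$g_c(u)\ge g_1(1)-\max(1-c,1-u)=u\wedge c.$$
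So $g_c(u)=u\wedge c$, and (A.6) at $u=1$ gives $\rho(c)=\rho(1)\wedge c$. ∎

### A.5 Details for Section 7

**Proof of Proposition 7.4.** The operation $\beta(x,y)=\operatorname{med}(x,y,\frac12)$ is commutative, so an embedding into $\mathcal F_L$ would send it to $\vee$. But for distinct points $x,x',y$ of a discrete space, $\beta(x,y)$ and $\beta(x',y)$ have distance $\frac12$, whereas $x\vee y$ and $x'\vee y$ have distance $1$. So $T_C$ is not admissible.

To construct the logic, put $u^+=u\ominus\frac12$ and $u^-=\frac12\ominus u$. Then $\beta(x,y)^\pm=x^\pm\wedge y^\pm$.

Embed the finite label space $A$ isometrically into the cube $Q=\Omega^A$, by $a\mapsto d(a,-)$. For each $\epsilon>0$, cover $Q$ by nonempty closed sets $J_1,\dots,J_K$ of diameter at most $\epsilon$. For $q\in Q$ and $x\in\Omega^K$, define
$$H^\pm(q,x)=\min_l\big(x_l^\pm+d(q,J_l)\big),\qquad h(q,x)=\tfrac12+H^+(q,x)-H^-(q,x).$$
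If $q\in J_l$, then $H^\pm(q,x)\le x_l^\pm$. So $h$ takes values in $\Omega$, and at most one of $H^+,H^-$ is nonzero at any point.

Both $H^\pm$ are nonexpansive on $Q\otimes\Omega^K$. A line segment from a point with $H^+>0$ to one with $H^->0$ contains a point where both vanish. Hence $h$ is nonexpansive as well. Moreover, $h(q,-)$ is monotone, and it commutes with $\beta$ because $H^\pm(q,-)$ is a minimum of shifted values $x_l^\pm$.

Take all truth constants and, for each $\epsilon$, the $K$-ary modality that evaluates an element of $T_C(A\otimes\Omega^K)$ at $h$. As in Proposition 3.2, every formula $\phi$ of depth $n$ has the form $x\mapsto\mathrm{tr}_n(x)(f_\phi)$ with $f_\phi$ nonexpansive. Hence $d^{\mathcal L}\le d^{\mathrm{tr}}$.

For the converse, we show by induction on $n$ that the $f_\phi$ are dense among the nonexpansive maps $A^n\to\Omega$. The truth constants give the case $n=0$. Given a nonexpansive $f\colon A^{n+1}\to\Omega$, extend it to $Q\otimes A^n$. Choose $q_l\in J_l$, and put $f_l=f(q_l,-)$. Then
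$$\big|H^\pm\big(a,(f_l(w))_l\big)-f(a,w)^\pm\big|\le\epsilon.$$
The upper bound uses an index $l$ with $a\in J_l$, and the lower bound uses $d(a,q_l)\le d(a,J_l)+\epsilon$.

So $h(a,(f_l(w))_l)$ is within $2\epsilon$ of $f(a,w)$. Approximating the $f_l$ by the induction hypothesis completes the induction, and gives $d^{\mathcal L}=d^{\mathrm{tr}}$. ∎
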